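# Operators almost preserving orthogonality are almost isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0\le\varepsilon<1$. We show that an additive map between real normed spaces, defined on a space of dimension at least two, which takes James orthogonal pairs to $\varepsilon$-orthogonal pairs is linear and satisfies $(1-\varepsilon)k\|x\|\le\|Tx\|\le(1+\varepsilon)k\|x\|$ for some $k$. This is best possible for every $\varepsilon$. For complex operators we obtain an estimate that is sharp to first order in $\varepsilon$. We also show that an additive map preserving orthogonality in complex spaces is a multiple of a real-linear isometry, and is linear or conjugate-linear if its range is dense.

&nbsp;

Throughout, $E$ and $F$ are normed spaces over the same field, $\mathbb R$ or $\mathbb C$, with $\dim E\ge2$, and $0\le\varepsilon<1$. Two vectors are *$\varepsilon$-orthogonal* ($x\perp^\varepsilon y$) if
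$$\|x+\lambda y\|\ge\|x\|-\varepsilon\|\lambda y\|\quad\text{for every scalar }\lambda .$$
For $\varepsilon=0$ this is James' orthogonality $x\perp y$ [6]. The notion is due to J. Chmieliński [3], who writes it as $\|x+\lambda y\|^2\ge\|x\|^2-2\varepsilon\|x\|\|\lambda y\|$. The two forms are equivalent: for $x\neq0$, each says that for every $\lambda$ the convex function $t\mapsto\|x+t\lambda y\|$ has right derivative at least $-\varepsilon\|\lambda y\|$ at zero. A map $T:E\to F$ *$\varepsilon$-preserves orthogonality* if $x\perp y$ implies $Tx\perp^\varepsilon Ty$.

A. Koldobsky [7] proved that a linear operator on a real Banach space which preserves orthogonality is a multiple of an isometry. A. Blanco and A. Turnšek [1] extended this to operators between real or complex normed spaces. Chmieliński [4] raised the problem of stability, that is, of finding $c(\varepsilon)$ such that
$$\|Tx\|\ge c(\varepsilon)\|T\|\,\|x\| \tag{1}$$
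for all linear $T$ which $\varepsilon$-preserve orthogonality. For Hilbert spaces one can take $c(\varepsilon)=\sqrt{(1-\varepsilon)/(1+\varepsilon)}$ [12]. For general spaces, the best estimate known to us is that of B. Mojškerc and A. Turnšek [11]: $c(\varepsilon)=1-16\varepsilon$, and $1-8\varepsilon$ in the real case. It gives no information for $\varepsilon\ge1/8$. For the whole range of $\varepsilon$, nonzero bounded operators of this kind between real spaces were known to be injective [10].

We prove that in the real case the best constant in (1) is exactly $(1-\varepsilon)/(1+\varepsilon)$, for all $\varepsilon\in[0,1)$, and that additivity of $T$ is enough (Theorem 1). The case $\varepsilon=0$ contains Koldobsky's theorem and its extension to additive maps by P. Wójcik [13]. In the complex case we determine the best constant up to an error of at most $\varepsilon^2$, and also up to a factor $e$ (Theorem 2). We have not found its exact value.

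L. Li, S. Liu and A. M. Peralta [8] asked whether Wójcik's theorem extends to complex normed spaces. They settled the case of inner product spaces [8, 9], and proved real-linearity when $E$ admits a conjugation. Theorem 3 answers their question for all spaces.

As in [7], we work in two-dimensional subspaces and integrate an almost everywhere derivative of the norm. Lemma 2 adapts the parallelogram argument behind S. Gołąb's bound for the perimeter of a unit circle [5]. The extremal point used in Lemma 1 is that of C. Zenger's lemma [14].

We first fix some notation. Put
$$\kappa=\frac{1+\varepsilon}{1-\varepsilon}.$$
For $x\ne0$, let $S(x)$ be the set of norm-one functionals $f$ with $f(x)=\|x\|$. Then $x\perp y$ if and only if $f(y)=0$ for some $f\in S(x)$ [6]. We call $(x,f)$ a *dual pair* if $\|x\|=1$ and $f\in S(x)$. We shall use the Bohnenblust–Karlin inequality (see [2, §§4, 9]): every bounded linear operator $A$ on a complex normed space satisfies
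$$\|A\|\le e\,\sup\{|f(Ax)|:\ (x,f)\text{ a dual pair}\}. \tag{2}$$

In the lemmas, $V$ is a two-dimensional normed space. A function $q:V\to[0,\infty)$ is called *$\varepsilon$-admissible* if
$$q(x+y)\ge q(x)-\varepsilon q(y)\quad\text{whenever }x\perp y. \tag{3}$$
If $T$ is additive and $\varepsilon$-preserves orthogonality, then $q(x)=\|Tx\|$ is even, subadditive and $\varepsilon$-admissible on every two-dimensional subspace of $E$.

**Lemma 1.** *Let $V$ be real or complex, and let $q$ be even, subadditive and $\varepsilon$-admissible. Then for every $w\in V$,*

(i) *$q(f(w)x)\le\kappa\,q(w)$ for every dual pair $(x,f)$;*

(ii) *$q(tw)\le\kappa^2q(w)$ for $0<t<1$.*

*Proof.* (i) Put $x'=f(w)x$. Since $f(w-x')=0$, we have $x'\perp w-x'$. By (3),
$$q(x')\le q(w)+\varepsilon q(w-x')\le(1+\varepsilon)q(w)+\varepsilon q(x').$$

(ii) Let $w\neq0$ and $e_1=w/\|w\|$, and let $e_2$ span the kernel of a functional in $S(e_1)$. In the basis $e_1,e_2$, the first coordinate functional belongs to $S(e_1)$. So (i) gives $q(z_1e_1)\le\kappa q(z)$ for all $z=(z_1,z_2)$.

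Let $x$ maximize $|x_1|^t|x_2|^{1-t}$ on the unit ball. Then $\|x\|=1$ and $x_1x_2\neq0$. Put
$$f(z)=t\,z_1/x_1+(1-t)\,z_2/x_2 .$$
Differentiating the logarithm of the maximized function along the segment from $x$ to a point $z$ of the ball, we get $\operatorname{Re}f(z)\le1$. Thus $(x,f)$ is a dual pair. The first coordinate of $f(w)x$ is $t\|w\|$, so
$$q(tw)\le\kappa\,q(f(w)x)\le\kappa^2q(w).\qquad\blacksquare$$

The next lemma contains the sharp estimate.

**Lemma 2.** *Let $V$ be real and let $q$ be an $\varepsilon$-admissible seminorm. Then there is $k\ge0$ such that $|q(x)-k|\le\varepsilon k$ for all unit vectors $x$.*

*Proof.* Choose unit vectors $e_1,e_2$ whose determinant has the largest absolute value. By Cramer's rule, the coordinates in this basis satisfy $|z_1|,|z_2|\le\|z\|$. Put $k=(q(e_1)+q(e_2))/2$. We may change the signs of $e_1$ and $e_2$, so it suffices to consider the points
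$$\gamma(t)=(z_1(t),z_2(t))=\frac{(\cos t,\sin t)}{\|(\cos t,\sin t)\|},\qquad 0\le t\le\pi/2 .$$
Both $\gamma$ and $q\circ\gamma$ are Lipschitz. Let $t\in(0,\pi/2)$ be a point where both are differentiable, and let $f=(f_1,f_2)\in S(\gamma(t))$.

The function $f\circ\gamma$ has a maximum at $t$, so $f(\gamma'(t))=0$. Hence $\gamma(t)\perp h\gamma'(t)$ for every real $h$, and (3) gives
$$q(\gamma(t+h))\ge q(\gamma(t))-\varepsilon|h|\,q(\gamma'(t))+o(h).$$
Since $h$ may have either sign,
$$|(q\circ\gamma)'(t)|\le\varepsilon\,q(\gamma'(t)). \tag{4}$$

Next, $f_1z_1+f_2z_2=1$, while $|f_j|\le1$ and $0<z_j\le1$. Therefore $f_1,f_2\ge0$. As $f(\gamma')=0$, we have $\gamma'=c(-f_2,f_1)$, where $c=z_1z_2'-z_2z_1'>0$. Thus $z_1'\le0\le z_2'$ almost everywhere, and
$$\int_0^{\pi/2}q(\gamma')\,dt\le\int_0^{\pi/2}\bigl(-z_1'\,q(e_1)+z_2'\,q(e_2)\bigr)\,dt=2k .$$
Let $x$ be a point of the arc. Integrating (4) from $e_1$ to $x$ and from $x$ to $e_2$, we obtain
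$$|2q(x)-2k|\le|q(x)-q(e_1)|+|q(x)-q(e_2)|\le2\varepsilon k.\qquad\blacksquare$$

In a complex space there is no such monotone arc. We use instead coordinates adapted to both norms at once.

**Lemma 3.** *Let $V$ be complex and let $q$ be an $\varepsilon$-admissible complex norm. There are linear coordinates on $V$ such that $r=q(z)/\|z\|$, regarded as a function of $\zeta=z_1/z_2\in\mathbb C\cup\{\infty\}$, satisfies*
$$|r(\zeta)-r(\zeta')|\le\varepsilon|\zeta-\zeta'|,\qquad\Bigl|\frac1{r(\zeta)}-\frac1{r(\zeta')}\Bigr|\le\varepsilon\Bigl|\frac1\zeta-\frac1{\zeta'}\Bigr|. \tag{5}$$
*Here $\zeta,\zeta'\neq\infty$ in the first inequality and $\zeta,\zeta'\ne0$ in the second.*

*Proof.* Among all pairs of linear functionals $g,f$ with $|g|\le q$ and $\|f\|\le1$, choose one for which $|\det(g,f)|$ is largest. Take these two functionals as the coordinates $z_1,z_2$. Then
$$|z_1|\le q(z),\qquad |z_2|\le\|z\|,$$
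and $|g_1f_2-g_2f_1|\le1$ for every such pair $g,f$. By the Hahn–Banach theorem,
$$q((f_2,-f_1))\le1\quad\text{whenever }\|f\|\le1. \tag{6}$$

Consider a real line $x(t)=x+tv$ which misses the origin. Put $P(t)=\|x(t)\|$, $Q(t)=q(x(t))$ and $d=|\det(x,v)|$. Let $P$ and $Q$ be differentiable at $t$, and let $f\in S(x(t))$, so that $P'(t)=\operatorname{Re}f(v)$.

The vector $y=(f_2,-f_1)$ spans $\ker f$, and $\det(x(t),y)=-P(t)$. Hence $v=\alpha x(t)+cy$, where $\alpha=f(v)/P(t)$ and $|c|=d/P(t)$. Since $x(t+h)=(1+h\alpha)x(t)+hcy$, we get from (3) and (6)
$$Q(t+h)\ge|1+h\alpha|\,Q(t)-\varepsilon|h|d/P(t).$$
Now $|1+h\alpha|=1+hP'(t)/P(t)+o(h)$. Letting $h\to0$ from both sides, we find $|Q'P-QP'|\le\varepsilon d$. So almost everywhere
$$|(Q/P)'|\le\varepsilon d/P^2,\qquad |(P/Q)'|\le\varepsilon d/Q^2 .$$
Integrate the first inequality along the segment from $(\zeta,1)$ to $(\zeta',1)$, where $P\ge1$. Integrate the second along the segment from $(1,1/\zeta)$ to $(1,1/\zeta')$, where $Q\ge1$. This gives (5). $\blacksquare$

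**Lemma 4.** *Let $V$ be complex and let $q$ be an $\varepsilon$-admissible complex seminorm. Let $M$ and $m$ be the maximum and the minimum of $q$ on the unit sphere. Then*
$$M\le e\kappa\,m\qquad\text{and}\qquad(1-\varepsilon)^2M\le m .$$

*Proof.* Choose a unit vector $v$ with $q(v)=m$. By the Hahn–Banach theorem there is a functional $g$ with $|g|\le q$ and $\|g\|=M$. The operator $Az=g(z)v$ has norm $M$. For every dual pair $(x,f)$, Lemma 1(i) gives
$$|f(Ax)|\le|f(v)|\,q(x)\le\kappa m .$$
The first inequality now follows from (2). In particular, either $q=0$ or $q$ is a norm, and we may assume the latter.

Let $r$ be as in Lemma 3, with $r(\zeta_0)=m$ and $r(\zeta_1)=M$. Call $\zeta$ *inner* if $|\zeta|\le r(\zeta)$ and *outer* if $|\zeta|\ge r(\zeta)$. Put
$$\mu(\zeta)=\min\{|\zeta|/r(\zeta),\ r(\zeta)/|\zeta|\},\qquad a=\mu(\zeta_0),\qquad b=\mu(\zeta_1).$$
From now on we use only (5). The substitution $(\zeta,r)\mapsto(1/\zeta,1/r)$ preserves (5), $\mu$ and $M/m$, and it interchanges the maximum and the minimum. So we may assume that $1\ge a\ge b$.

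If $\zeta_0,\zeta_1$ are both inner, then $M-m\le\varepsilon(M+m)$. If both are outer, then $1/m-1/M\le\varepsilon(1/m+1/M)$. In either case $M\le\kappa m$.

Suppose that $\zeta_0$ is outer and $\zeta_1$ is inner, so that $1/|\zeta_0|=a/m$ and $|\zeta_1|=bM$. Moving radially from $\zeta_0$ towards $0$ (along any ray if $\zeta_0=\infty$), we meet a point $\zeta$ with $|\zeta|=r(\zeta)=:\rho$. By (5),
$$\frac1m-\frac1\rho\le\varepsilon\Bigl(\frac1\rho-\frac am\Bigr),\qquad M-\rho\le\varepsilon(\rho+bM).$$
Hence $(1+\varepsilon a)(1-\varepsilon b)M\le(1+\varepsilon)^2m$. Since $(1+\varepsilon a)(1-\varepsilon b)\ge1-\varepsilon^2$, we again have $M\le\kappa m$. As $\kappa\le(1-\varepsilon)^{-2}$, these three cases are settled.

Finally, suppose that $\zeta_0$ is inner and $\zeta_1$ is outer, so that $|\zeta_0|=am$ and $1/|\zeta_1|=b/M$. Moving radially from $\zeta_0$ towards $\infty$ (along any ray if $\zeta_0=0$), we meet a point with $|\zeta|=r(\zeta)=:\rho$. This time (5) gives
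$$\rho-m\le\varepsilon(\rho-am),\qquad\frac1\rho-\frac1M\le\varepsilon\Bigl(\frac1\rho+\frac bM\Bigr).$$
Therefore $(1-\varepsilon)^2M\le(1-\varepsilon a)(1+\varepsilon b)m\le m$. $\blacksquare$

For an additive map between complex spaces, $\|Tx\|$ is not known in advance to be invariant under $x\mapsto e^{i\theta}x$. The last lemma obtains this invariance from the topology of the sphere.

**Lemma 5.** *Let $V$ be complex and let $q$ be a $0$-admissible seminorm on the underlying real space, orthogonality in (3) being the complex one. Then $q$ is constant on the unit sphere.*

*Proof.* For $n\ge0$ put
$$\varphi_n(x)=\frac1{2\pi}\int_0^{2\pi}q(e^{i\theta}x)e^{-in\theta}\,d\theta .$$
These functions are continuous, and $\varphi_n(e^{i\theta}x)=e^{in\theta}\varphi_n(x)$. Each function $x\mapsto q(e^{i\theta}x)$ is a $0$-admissible real seminorm. Hence so are $\varphi_0$ and, for $n\ge1$ and real $\alpha$, the functions
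$$\varphi_0(x)+\operatorname{Re}\bigl(e^{i\alpha}\varphi_n(x)\bigr)=\frac1{2\pi}\int_0^{2\pi}q(e^{i\theta}x)\bigl(1+\cos(\alpha-n\theta)\bigr)\,d\theta .$$
The same is then true of their supremum over $\alpha$, which is $\varphi_0+|\varphi_n|$.

Both $\varphi_0$ and $\varphi_0+|\varphi_n|$ are invariant under $x\mapsto e^{i\theta}x$, so they are complex seminorms. By Lemma 4 with $\varepsilon=0$, they are constant on the unit sphere. Thus $|\varphi_n|$ is constant there.

Suppose that this constant is not zero for some $n\ge1$. The unit sphere of $V$ is homeomorphic to $S^3$, so it is simply connected. For a unit vector $x$, the loop $\theta\mapsto\varphi_n(e^{i\theta}x)$ is therefore contractible in $\mathbb C\setminus\{0\}$. This is impossible, since its winding number is $n$.

So all Fourier coefficients of the real continuous function $\theta\mapsto q(e^{i\theta}x)$ vanish, except the zeroth. Hence $q=\varphi_0$. $\blacksquare$

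We can now prove the theorems.

**Theorem 1.** *Let $E,F$ be real, and let $T:E\to F$ be an additive map which $\varepsilon$-preserves orthogonality. Then $T$ is linear, and there is $k\ge0$ such that*
$$(1-\varepsilon)k\|x\|\le\|Tx\|\le(1+\varepsilon)k\|x\|,\qquad x\in E. \tag{7}$$
*Equivalently, $T$ is bounded and (1) holds with $c(\varepsilon)=(1-\varepsilon)/(1+\varepsilon)$. For no $\varepsilon\in[0,1)$ can this constant be increased, even for operators of a space of any given dimension $n\geq2$ into itself.*

*Proof.* Every $w\in E$ lies in a two-dimensional subspace. By Lemma 1(ii), the additive map $t\mapsto T(tw)$ is bounded on $(0,1)$. It is therefore continuous, and $T$ is real-linear. Note that this step is also valid for complex spaces.

Any two unit vectors $x,y$ lie in a two-dimensional subspace, so Lemma 2 gives $\|Tx\|\le\kappa\|Ty\|$. Thus the supremum $M$ and the infimum $m$ of $\|Tx\|$ on the unit sphere satisfy $M\le\kappa m$. This is (1) with the stated constant, and it gives (7) with $k=(M+m)/2$.

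To prove sharpness, let $E=F=\ell_1^n$ or $\ell_1$, real or complex, and put
$$Tx=\bigl((1+\varepsilon)x_1,\ (1-\varepsilon)x_2,\ (1-\varepsilon)x_3,\dots\bigr).$$
Let $x\perp y$ with $x\ne0$, and choose $f=(f_j)\in S(x)$ with $f(y)=0$. Since $|f_j|\le1$ and $f_jx_j=|x_j|$, we also have $f\in S(Tx)$. Put
$$s=f_1y_1=-\sum_{j>1}f_jy_j .$$
Then $f(Ty)=2\varepsilon s$ and $\|Ty\|\ge(1+\varepsilon)|s|+(1-\varepsilon)|s|=2|s|$. Hence
$$\|Tx+\lambda Ty\|\ge|f(Tx+\lambda Ty)|\ge\|Tx\|-\varepsilon\|\lambda Ty\|$$
for every scalar $\lambda$. So $T$ $\varepsilon$-preserves orthogonality, and equality holds in (1) at the second basis vector. $\blacksquare$

**Theorem 2.** *Let $E,F$ be complex, and let $T:E\to F$ be a linear operator which $\varepsilon$-preserves orthogonality. Then $T$ is bounded. The best constant $c_{\mathbb C}(\varepsilon)$ for which (1) holds for all such $E,F,T$ satisfies*
$$\max\Bigl\{(1-\varepsilon)^2,\ \frac1e\cdot\frac{1-\varepsilon}{1+\varepsilon}\Bigr\}\le c_{\mathbb C}(\varepsilon)\le\frac{1-\varepsilon}{1+\varepsilon}.$$
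*In particular, $c_{\mathbb C}(\varepsilon)=1-2\varepsilon+O(\varepsilon^2)$ as $\varepsilon\to0$, and $c_{\mathbb C}(\varepsilon)$ has the exact order $1-\varepsilon$ as $\varepsilon\to1$.*

*Proof.* Boundedness and the lower bound follow from Lemma 4, applied to $q(x)=\|Tx\|$ on each two-dimensional subspace. The upper bound is given by the example in the proof of Theorem 1. $\blacksquare$

The two bounds differ by at most $\varepsilon^2(1-\varepsilon)/(1+\varepsilon)$. We expect the upper one to be the true value, but we have not proved this. The loss occurs only in the last case of Lemma 4.

**Theorem 3.** *Let $E,F$ be complex, and let $T:E\to F$ be an additive map preserving orthogonality. Then $T$ is real-linear, and $\|Tx\|=k\|x\|$ for some $k\ge0$ and all $x\in E$. If the range of $T$ is dense in $F$, then $T$ is linear or conjugate-linear.*

*Proof.* Real-linearity was shown in the proof of Theorem 1. Lemma 5, applied on each two-dimensional subspace, gives $\|Tx\|=k\|x\|$.

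Now let the range be dense. We may assume that $k=1$. Then $T$ extends to a real-linear isometry of the completion $\hat E$ onto $\hat F$, which we also denote by $T$. Define $R:\hat E\to\hat E$ by $TRx=iTx$. This is a real-linear isometry with $R^2=-I$, and $\|x+tRx\|=\sqrt{1+t^2}\,\|x\|$ for real $t$. We must show that $R=\pm iI$.

Let $(x,f)$ be a dual pair of $E$. Extend $f$ to $\hat E$ and put $c=f(Rx)$. Then $|c|\le1$. Also $1+t\operatorname{Re}c\le\sqrt{1+t^2}$ for all real $t$, so $\operatorname{Re}c=0$. The vector $y=Rx-cx$ lies in $\ker f$, and so it is a limit of vectors from $E\cap\ker f$. Consequently $Tx\perp Ty$. Since $Ty=iTx-T(cx)$,
$$1\le\|Tx+iTy\|=\|T(cx)\|=|c| .$$
Thus $f(Rx)=\pm i$.

The sign depends only on $x$, because $S(x)$ is convex. Each sign occurs on a closed subset of the unit sphere of $E$. Indeed, if $x_n\to x$ and $f_n\in S(x_n)$, then a weak\* cluster point $f$ of $(f_n)$ in $\hat E^*$ belongs to $S(x)$, and $f(Rx)$ is a cluster point of $f_n(Rx_n)$. Since the sphere is connected, only one sign occurs. Replacing $F$ by its conjugate space changes $R$ to $-R$, so we may assume that $f(Rx)=i$ for all dual pairs of $E$.

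Write $R=i(I+B)$, so that $f(Bx)=0$ for all dual pairs of $E$. Let
$$B_1x=\tfrac12\bigl(Bx-iB(ix)\bigr)$$
be the complex-linear part of $B$. As $(ix,-if)$ is also a dual pair, we get $f(B_1x)=0$. Hence $\|x+\lambda B_1x\|\ge\|x\|$ for all $\lambda\in\mathbb C$ and $x\in E$, and by continuity for all $x\in\hat E$.

It follows that whenever $I+\lambda B_1$ is invertible, its inverse has norm at most one. By the Neumann series, $I+\lambda'B_1$ is then invertible for all $\lambda'$ with $|\lambda'-\lambda|\,\|B_1\|<1$. So $(I+\lambda B_1)^{-1}$ is a bounded entire function of $\lambda$, and Liouville's theorem gives $B_1=0$.

Thus $B$ is conjugate-linear, and
$$-I=R^2=-(I-B)(I+B)=-I+B^2 .$$
So $B^2=0$. Since $I+B=-iR$ is an isometry, so is $(I+B)^n=I+nB$ for every $n\ge1$. This forces $B=0$, and $R=iI$. $\blacksquare$

The density assumption cannot be dropped, even for Hilbert spaces [9]. For example, the map $x\mapsto(x,\bar x)$ from $\ell_2^2$ to $\ell_2^4$ preserves orthogonality and is neither linear nor conjugate-linear.
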